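\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dd}{\mathbf d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The Ornstein--Uhlenbeck limit of the stochastic lattice wave equation: resonances, all times and optimal rates}
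\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a harmonic chain with a conservative noise of strength $\eps$. For every non-constant dispersion relation we approximate the compensated wave function by an Ornstein--Uhlenbeck process, uniformly over all times. The initial data may be any configuration of finite energy, or an ergodic field with finite energy density. In the first case resonances correlate the limiting modes, and we compute the correlations. We also bound the Wasserstein error. For nearest neighbour interactions the bound is $\sqrt{\eps\log(1/\eps)}$ without pinning and $\eps^{1/4}$ with pinning, and both rates are optimal.
\end{abstract}

\section{Introduction}

Waves in a harmonic lattice do not scatter. A tractable substitute for the scattering caused by anharmonic forces is a local random exchange of momenta that conserves energy and momentum \cite{BBO}. Let $\om(k)$ be the dispersion relation of the chain and $\eps$ the strength of the noise. On the kinetic time scale the state is described by the wave function
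\[
\hat\psi(t,k)=\om(k)\hat{\mathfrak q}(t/\eps,k)+i\hat{\mathfrak p}(t/\eps,k),\qquad k\in\T,
\]
where $\mathfrak q$ and $\mathfrak p$ are the positions and momenta. Basile, Olla and Spohn \cite{BOS} derived a linear kinetic equation for the limit of $\E|\hat\psi(t,k)|^2$ as $\eps\to0$.

Komorowski, Olla and Ryzhik \cite{KOR} found the limit of the compensated wave function $\tilde\psi^{(\eps)}(t,k)=e^{i\om(k)t/\eps}\hat\psi(t,k)$ itself. Their two theorems concern bounded intervals of kinetic time and assume a non-resonance condition on $\om$. For data in $H^\gamma(\T)$, $\gamma>1/2$, distinct modes converge to independent solutions of
\begin{equation}\label{OU}
d\tilde\psi(t,k)=-b(k)\tilde\psi(t,k)\,dt+\cR^{1/2}(t,k)\,dw_k(t),
\end{equation}
where $2b$ is the scattering rate and $\cR$ is the gain term of the kinetic equation. For homogeneous Gaussian data with summable covariance, the limit holds in the weak topology of a space of distributions, with a white noise in place of $dw_k$.

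The compensated wave function was introduced in \cite{BKR} for the random Schr\"odinger equation. Gaussian limits for the It\^o--Schr\"odinger model were later obtained in \cite{GK,BN}. For the chain, longer times have been reached for the \emph{averaged} Wigner function: \cite{KS} compares it with the kinetic solution, with an error that grows polynomially in time, and \cite{JKO} finds its diffusive and superdiffusive limits. These results do not determine the law of the wave function. Without noise, Gaussian limits from homogeneous data were proved under mixing conditions in \cite{DKS}.

We strengthen the theorems of \cite{KOR} in four ways.
\begin{itemize}
\item The approximation is uniform over $t\in[0,\infty)$.
\item The non-resonance condition and the regularity of the data are removed (Theorem~\ref{thm1}). We need only that $\om$ is not constant, and this is necessary. The condition of \cite{KOR} turns out to characterize the independence of the limiting modes.
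\item In the non-resonant case we obtain rates of convergence, also uniform in time (Theorem~\ref{thm2}). They are optimal for both the pinned and the unpinned nearest neighbour chain.
\item For homogeneous data, Gaussianity and decay of correlations are replaced by ergodicity and a finite second moment, and the weak topology by the norm topology (Theorem~\ref{thm3}).
\end{itemize}

As in \cite{KOR,GK}, we prove that the brackets of the driving martingales become deterministic. The main new ingredient is a variance estimate in physical space that holds for all times (Proposition~\ref{key}). It rests on a dissipation identity for quadratic observables, a relative of the $L^2$ estimate for Wigner functions in \cite{JKO}. Dispersion supplies the small factor that closes the resulting inequality for fourth moments. Resonances then affect only second moments, which we treat by averaging.

Section~\ref{prelim} fixes the notation and Section~\ref{results} states the results. Sections~\ref{scatt} and~\ref{second} deal with the variance and the mean of the brackets. The three theorems are proved in Sections~\ref{pf1}--\ref{pf3}.

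\section{Preliminaries}\label{prelim}

\subsection{The equation for the wave function}

Let $\T=\R/\Z$, $e_x(k)=e^{-2\pi ixk}$, $\hat f=\sum_xf_xe_x$ and $\|\hat f\|_{H^\gamma}^2=\sum_x(1+x^2)^\gamma|f_x|^2$. Functions of $k$ act on sequences as Fourier multipliers. A star denotes the complex conjugate or the adjoint.

The standing assumptions of \cite{KOR} are that $\om=\sqrt{\hat\alpha}$, where $\alpha$ is real, even and exponentially decaying, $\hat\alpha(k)>0$ for $k\ne0$, and $\hat\alpha''(0)>0$ if $\hat\alpha(0)=0$. The chain is \emph{pinned} if $\om(0)>0$. Except in Remark~2, we assume that $\om$ is not constant. Throughout, $\eps$ is small, and the constants $C,c>0$ do not depend on $\eps$ or $t$.

We regard $H=\ell^2(\Z;\mathbb C)$ as a real Hilbert space, with $(f,f')=\operatorname{Re}\sum f_xf_x'^*$. Put
\[
a_x=i(\mathbf 1_x-\mathbf 1_{x-1}),\qquad g_x(f)=(a_x,f),\qquad B_xf=g_{x+1}(f)a_x-g_x(f)a_{x+1},
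\]
and let $\Pi_x$ be the orthogonal projection on the span of $a_x,a_{x+1}$. Then $B_x^*=-B_x$, $B_x^2=-3\Pi_x$ and $\sum_x\Pi_x\le3$. The operator $B_x$ generates the rotations of $(\mathfrak p_{x-1},\mathfrak p_x,\mathfrak p_{x+1})$ about $(1,1,1)$. The dynamics of \cite{KOR} is
\begin{equation}\label{sde}
d\psi(t)=\cA\psi(t)\,dt+\sum_xB_x\psi(t)\,dw_x(t),\qquad \cA=-\frac{i\om}\eps+\frac12\sum_xB_x^2,\qquad\psi(0)=\psi,
\end{equation}
with independent real Brownian motions $w_x$. By \cite[Section 2]{KOR}, it is well posed in $H$, where it conserves the norm, and also for $\hat\psi\in H^{-\gamma}$, $0\le\gamma<3/2$.

To pass to Fourier variables, set
\begin{gather*}
\rho(k,l)=4\sin(\pi k)\sin(\pi l)\sin(\pi(k+l)),\qquad \rho_\eta(k,l)=\rho(k,l)\rho(k-\eta,l-\eta),\\
b(k)=\int_\T\rho^2(k,l)\,dl=2\sin^2(\pi k)[1+2\cos^2(\pi k)],\qquad b_\eta=b(\cdot-\eta).
\end{gather*}
Thus $b$ is the function $\hat\beta/4$ of \cite{KOR}, and $b^{1/2}\le C\om$. The functions $\Psi_+(t,k)=\hat\psi(t,k)$ and $\Psi_-(t,k)=-\hat\psi^*(t,-k)$ satisfy
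\begin{gather}
d\Psi_\pm=\Big[\mp\frac{i\om}\eps\Psi_\pm-b(\Psi_++\Psi_-)\Big]dt+i\,dN(t,k),\label{mode}\\
dN(t,k)=(1-e^{2\pi ik})\sum_xe_x(k)\big[g_{x+1}(\psi(t))-e^{-2\pi ik}g_x(\psi(t))\big]dw_x(t).\label{N}
\end{gather}
The coefficient of $dw_x$ equals $\int\rho(k,l)(\Psi_++\Psi_-)(t,l)e_x(k-l)dl$. We have $N(t,-k)=N^*(t,k)$. By Parseval's identity, $d\langle N(k),N^*(k-\eta)\rangle_t=Q_\eta(t,k)dt$, where
\begin{equation}\label{Q}
Q_\eta(t,k)=\sum_{\si\in\{+,-\}^2}\int_\T\rho_\eta(k,l)\Psi_{\si_1}(t,l)\Psi^*_{\si_2}(t,l-\eta)\,dl,\qquad |Q_\eta|\le C\|\psi\|^2.
\end{equation}

For $\psi\in H$ the martingale \eqref{N} is defined at every $k$. We fix an everywhere finite representative of $\hat\psi$ and define $\hat\psi(t,k)$ at every $k$ by \eqref{mode}. This gives a version of the solution, which agrees with the continuous one for the data of \cite{KOR}.

\subsection{Resonances}

For $\eta\in\T$ and $\si=(\si_1,\si_2)$ define the phase
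\[
\Phi_\si(l)=\Phi_\si^\eta(l)=\si_1\om(l)-\si_2\om(l-\eta).
\]
Let $G_+$ be the set of $\eta$ for which $\Phi_{++}^\eta$ is constant. Integration shows that the constant is $0$. Let $G_-$ be the set of $\eta$ for which $\Phi^\eta_{+-}$ is constant, and put $G=G_+\cup G_-$. For example, $1/2\in G_+$ if $\om^2=1+\sin^2(2\pi k)$, and $1/2\in G_-$ if $\om=2-\cos(2\pi k)$.

\begin{lm}\label{res}
$G$ is a finite subgroup of $\T$, and $G=\{0\}$ if the chain is unpinned. Every non-constant phase has finite level sets. The function $\om''$ has finitely many zeros in $(0,1)$.
\end{lm}
\begin{proof}
We have $\eta\in G_\pm$ exactly when the shift by $\eta$ multiplies $\om-\int\om$ by $\pm1$. Hence $G$ is a group. A non-zero Fourier coefficient of $\om$ at $x\ne0$ forces $2x\eta\in\Z$, so $G$ is finite.

In the pinned case $\om$ is analytic on $\T$, which gives the other claims, and we put $\tilde\om=\om$. Otherwise $\om=|\tilde\om|$, where $\tilde\om$ is analytic on $\R$ and $\tilde\om(k+1)=-\tilde\om(k)$. This gives the claim on $\om''$. If a phase has an infinite level set, one of the functions $\tilde\om(l)\pm\tilde\om(l-\eta)$ is constant. By antiperiodicity it vanishes, and $l=0$ gives $\eta=0$. For $\eta=0$ the phases are $0$ and $\pm2\om$.
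\end{proof}

\subsection{The mean wave}

We shall use van der Corput's lemma \cite[Chapter VIII]{St}. Suppose that $|\Theta^{(j)}|\ge\lambda$ on an interval $I$, where either $j\ge2$, or $j=1$ and $\Theta'$ is monotone. Then $|\int_Ie^{i\Theta}f|\le C_j\lambda^{-1/j}\|f\|_{BV(I)}$. The last norm is the supremum plus the total variation.

The semigroup $S(t)=e^{t\cA}$ acts on $(\Psi_+,\Psi_-)$ by a $2\times2$ matrix $S(t,k)$. We compare it with $U(t)=e^{-i\om t/\eps-bt}$, whose matrix is $U(t,k)=e^{-bt}\operatorname{diag}(e^{-i\om t/\eps},e^{i\om t/\eps})$.

\begin{lm}\label{mean}
For $v\in H$ and $t\ge0$,
\begin{equation}\label{SU}
|S(t,k)-U(t,k)|\le C\eps e^{-b(k)t/2},\qquad \sum_x\|\Pi_xS(t)v\|^2\le C\int_\T be^{-bt}|\hat v|^2dk.
\end{equation}
For $t>0$, $\sup_x\|\Pi_xS(t)v\|\to0$ as $\eps\to0$. The same statements hold for the adjoints.
\end{lm}
\begin{proof}
At $k=0$ the matrices agree. For $k\ne0$ put $\nu=\om/\eps$ and $\nu'=(\nu^2-b^2)^{1/2}$. Then
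\[
S(t,k)=e^{-bt}\left[\cos(\nu't)+\frac{\sin(\nu't)}{\nu'}\begin{pmatrix}-i\nu&-b\\-b&i\nu\end{pmatrix}\right].
\]
Since $b/\nu\le C\eps$ and $|\nu-\nu'|\le C\eps b$, we get $|S-U|\le C\eps(1+bt)e^{-bt}$. This proves the first bound. The second follows because $\sum_x\|\Pi_xf\|^2\le C\int b|\hat f|^2$. Finally,
\begin{equation}\label{disp}
\lim_{|\tau|\to\infty}\|e^{-i\tau\om}v\|_{\ell^\infty}=0,\qquad v\in H.
\end{equation}
Indeed, this is van der Corput's lemma when $\hat v$ is smooth and supported away from $0$ and the zeros of $\om''$, and such $v$ are dense. Taking adjoints only changes the sign of $\om$.
\end{proof}

\section{Uniform convergence of the compensated process}\label{results}

Fix any $t_*>0$. For continuous processes with values in a Hilbert space, put
\[
\tn X=\sup_{t\ge0}\Big(\E\sup_{t\le s\le t+t_*}|X(s)|^2\Big)^{1/2},\qquad
\dd(X,Y)=\sup_{t\ge0}W_2\big(X(t+\cdot),Y(t+\cdot)\big).
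\]
Here $W_2$ is the quadratic Wasserstein distance between laws of paths on $[0,t_*]$, with the supremum norm. Since $t_*$ is arbitrary, the term $t=0$ already controls convergence in law on $C[0,\infty)$.

\subsection{Square integrable initial data}

For $\eta\in G$ let $\cE_\eta$ solve
\begin{equation}\label{kin}
\partial_t\cE_\eta=-(b+b_\eta)\cE_\eta+\cR_\eta,\qquad\cR_\eta(t,k)=\int_\T R_\eta(k,l)\cE_\eta(t,l)\,dl,
\end{equation}
with the following kernels and initial conditions:
\[
\begin{array}{lll}
R_\eta(k,l)=\rho_\eta(k,l)+\rho_\eta(k,\eta-l),&\cE_\eta(0,k)=\hat\psi(k)\hat\psi^*(k-\eta),&\eta\in G_+,\\[3pt]
R_\eta(k,l)=\rho_\eta(k,l),&\cE_\eta(0,k)=\hat\psi(k)\hat\psi(\eta-k),&\eta\in G_-.
\end{array}
\]
For $\eta=0$ this is the kinetic equation of \cite{BOS,KOR}, and $\cR_0=\cR$. Let $M(t,k)$ be jointly Gaussian continuous martingales, starting at $0$, with
\begin{equation}\label{br}
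\begin{split}
d\langle M(k),M^*(k')\rangle_t&=1_{G_+}(k-k')\,\cR_{k-k'}(t,k)\,dt,\\
d\langle M(k),M(k')\rangle_t&=1_{G_-}(k+k')\,\cR_{k+k'}(t,k)\,dt.
\end{split}
\end{equation}
They exist because, as we shall see, these brackets are limits of brackets. The limit process is
\begin{equation}\label{lim}
\tilde\psi(t)=e^{-bt}\hat\psi+\cJ M(t),\qquad \cJ M(t)=\int_0^te^{-b(t-s)}dM(s).
\end{equation}
When $G=\{0\}$, its modes are independent solutions of \eqref{OU}.

\begin{thm}\label{thm1}
Suppose that $\om$ is not constant and $\hat\psi\in L^2(\T)$. Then the following hold.

(i) For any $k_1,\dots,k_n\in\T$,
\begin{equation}\label{main1}
\dd\Big(\big(\tilde\psi^{(\eps)}(\cdot,k_j)\big)_{j\le n},\big(\tilde\psi(\cdot,k_j)\big)_{j\le n}\Big)\longrightarrow0\quad\text{as }\eps\to0.
\end{equation}

(ii) The weak limit is deterministic, uniformly in the test function:
\begin{equation}\label{main2}
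\sup_{\|f\|_{L^2}\le1}\tn{\langle\tilde\psi^{(\eps)}(t)-e^{-bt}\hat\psi,f\rangle}\longrightarrow0\quad\text{as }\eps\to0.
\end{equation}

(iii) If $t_\eps\to\infty$, at any speed, and the $k_j\ne0$ are distinct, then the processes $\tilde\psi^{(\eps)}(t_\eps+\cdot,k_j)$ converge in law to independent stationary solutions of \eqref{OU} with $\cR=2b\|\psi\|^2$.
\end{thm}

\noindent{\bf Remark 1.} Condition $\om)$ of \cite{KOR} requires that, for $k_1\ne k_2$ and all signs, the equation $\om(k_1)\pm\om(k-k_1)=\pm[\om(k_2)\pm\om(k-k_2)]$ hold only on a null set of $k$. By Lemma~\ref{res} this is so when $G=\{0\}$. In particular, it is automatic without pinning. If $k_1-k_2\in G\setminus\{0\}$, one of these equations holds identically. So the condition is equivalent to $G=\{0\}$.

It is also equivalent to independence of the limiting modes for all data. Indeed, for $\eta\in G\setminus\{0\}$ the kernel $\rho_\eta(k,l)+\rho_\eta(k,\eta-l)$ equals
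\[
8\sin\pi k\,\sin\pi(k-\eta)\,\sin\pi l\,\sin\pi(l-\eta)\,\big[2\cos2\pi\eta-\cos2\pi(k+l-\eta)-\cos2\pi(k-l)\big].
\]
For generic $k$ it does not vanish identically in $l$. By polarization, $\cR_\eta(0,k)\ne0$ for some smooth $\hat\psi$.

\medskip
\noindent{\bf Remark 2.} The hypothesis on $\om$ is necessary. Let $\om$ be constant, $0\ne\hat\psi\in H^1$ and $t>0$. The $B_x$ are local, so Gronwall's inequality bounds $\E\|\tilde\psi^{(\eps)}(t)\|_{H^1}^2$ uniformly in $\eps$. The laws are therefore tight in $C(\T)$. Any limit is carried by the sphere of radius $\|\psi\|$ in $L^2$. It is not a point mass, since its mean $e^{-bt}\hat\psi$ has a smaller norm. A Gaussian law carried by a sphere is a point mass, so the limit is neither Gaussian nor deterministic.

\subsection{The rate of convergence}

Let $G=\{0\}$. Consider the functions
\begin{equation}\label{order}
h\longmapsto[\om(k+h)-\om(k)]\pm[\om(k'+h)-\om(k')],\qquad k,k'\in\T,
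\end{equation}
omitting the minus sign when $k=k'$. Let $m$ be the largest order of their one-sided zeros at $h=0$. In the unpinned case increase $m$, if necessary, until $|\om''(h)|\ge ch^{m-1}$ for small $h>0$.

Since $\om'(1/2)=0$, we have $m\ge2$. Moreover, $m$ is finite by compactness. Indeed, the order of the zero of $\tilde\om'(k+h)\pm\tilde\om'(k'+h)$ is upper semicontinuous in $(k,k')$. This function can vanish identically only if $k-k'=n\in\Z$. Near such a pair we first divide it by $k-k'-n$, and the quotient extends analytically with the value $\tilde\om''(k+h)\not\equiv0$. Put
\[
\kappa_\eps=\sqrt{\eps\log(1/\eps)}\quad\text{if }m=2,\qquad\kappa_\eps=\eps^{1/m}\quad\text{if }m\ge3.
\]

\begin{thm}\label{thm2}
Suppose that $G=\{0\}$ and that $\hat\psi\ne0$ in $L^2(\T)$ has bounded variation.

(i) The quantities in \eqref{main1} and \eqref{main2} are at most $C\kappa_\eps$, where $C$ depends on $\om$, $\hat\psi$, $t_*$ and the modes.

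(ii) Let $k\notin\{0,1/2\}$. For the pair of modes $k,-k$ the distance \eqref{main1} is at least $c\sqrt{\eps\log(1/\eps)}$. If $\om(k+h)+\om(k-h)-2\om(k)$ has a zero of order $m$ at $h=0$, then for some smooth $\hat\psi$ the distance for the single mode $k$ is at least $c\eps^{1/m}$.

(iii) Let $\om^2=\om_0^2+\om_1^2\sin^2(\pi k)$, $\om_1>0$. Then $G=\{0\}$ and the rate $\kappa_\eps$ is attained. It equals $\sqrt{\eps\log(1/\eps)}$ if $\om_0=0$, and $\eps^{1/4}$ if $\om_0>0$.
\end{thm}

We do not claim that $\kappa_\eps$ is optimal outside the cases covered by (ii), and we give no rate for resonant $\om$.

\subsection{Statistically homogeneous initial data}

Now let $(\psi_x)$ be a stationary field, independent of the noise, with $\E|\psi_0|^2<\infty$. Its spectral measure $\mu$ is defined by $\E\psi_x\psi_0^*=\int e_x^*d\mu$, and it may be singular. Solve \eqref{kin} for $\eta=0$ in the space of measures, with initial condition $\mu$. Define $\tilde\psi$ by \eqref{lim}, with $dM(t,k)=\cR_0^{1/2}(t,k)dW(t,k)$. Here $W=\sum_xe_xW_x$, and the $W_x$ are standard complex Brownian motions, independent of each other and of $\psi$.

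\begin{thm}\label{thm3}
Suppose that $\om$ is not constant and that $\psi$ is ergodic under the shift by $|G|$ sites. Then, for every $\gamma>1/2$ and in the norm of $H^{-\gamma}\times H^{-\gamma}$,
\[
\lim_{\eps\to0}\dd\big((\hat\psi,\tilde\psi^{(\eps)}),(\hat\psi,\tilde\psi)\big)=0.
\]
\end{thm}

\noindent{\bf Remark 3.} Under condition $\om)$ the hypothesis is plain ergodicity. It cannot be dropped: by the theorem, a mixture of two Gibbs states leads to a mixture of two processes with different noise intensities. The Gaussian fields of \cite{KOR} are mixing, so they satisfy the hypothesis for every $G$.

\section{Estimates of the scattered wave}\label{scatt}

The scattered wave $\phi(t)=\psi(t)-S(t)\psi$ solves
\begin{equation}\label{phi}
d\phi=\cA\phi\,dt+\sum_x(B_x\phi+h_x(t))\,dw_x,\qquad\phi(0)=0,
\end{equation}
with $h_x(t)=B_xS(t)\psi$. We consider any deterministic source $h_x(t)\in\Pi_xH$ for which
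\[
\delta=\int_0^\infty\sup_x\|h_x(t)\|^2dt\qquad\text{and}\qquad\fe=\int_0^\infty\sum_x\|h_x(t)\|^2dt
\]
are finite. Then $\E\phi=0$ and $\E\|\phi(t)\|^4$ is locally bounded. We write $\phi^y=\phi_{\cdot+y}$.

\begin{prop}\label{key}
There are $\eps_0,C>0$, depending only on $\om$, such that for $\eps\le\eps_0$, $t\ge0$, $v\in H$ and every symmetric Hilbert--Schmidt operator $A$,
\begin{gather}
\E(v,\phi(t))^2\le3\delta\|v\|^2,\label{two}\\
\sum_y\Var\big(\phi^y(t),A\phi^y(t)\big)\le C\delta\fe\|A\|_\HS^2.\label{four}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step 1: evolution of quadratic forms.} Let $A(0)=A$ and
\[
\dot A=\eps^{-1}[i\om,A]+\frac12\sum_x[B_x,[B_x,A]].
\]
The right side is bounded in the operator, trace and Hilbert--Schmidt norms, as one sees by splitting the sum modulo $3$. By It\^o's formula, $(\psi,A(t)\psi)=\E(\psi(t),A\psi(t))$ for solutions of \eqref{sde}. So this evolution preserves positivity. It also preserves the trace, and hence contracts the trace norm. Since commutation with a skew operator is skew,
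\begin{equation}\label{diss}
\|A(t)\|_\HS^2+\int_0^t\sum_x\|[A(s),B_x]\|_\HS^2ds=\|A\|_\HS^2.
\end{equation}
Fix $t$ and put $A_s=A(t-s)$. It\^o's formula for $(\phi(s),A_s\phi(s))$ gives
\begin{equation}\label{ito}
(\phi(t),A\phi(t))=\int_0^t\sum_x(h_x,A_sh_x)\,ds+I_1+I_2+I_3,
\end{equation}
with the centered terms
\[
I_1=\sum_x\int_0^t(\phi,[A_s,B_x]\phi)dw_x,\quad I_2=2\sum_x\int_0^t(A_sh_x,\phi)dw_x,\quad I_3=2\sum_x\int_0^t(A_sh_x,B_x\phi)ds.
\]
For $A=v\otimes v$ we have $(h_x,A_sh_x)\le\|h_x\|^2\tr(\Pi_xA_s)$ and $\sum_x\tr(\Pi_xA_s)\le3\|v\|^2$. This proves \eqref{two}.

\emph{Step 2: the terms linear in $\phi$.} Put $J=\int_0^t\sum_x\|A_sh_x\|^2ds$. By \eqref{two}, $\E I_2^2\le12\delta J$. We turn $I_3$ into a martingale, in the spirit of \cite{KV}. Let
\[
-\dot Z=\cA^*Z+2\sum_xB_x^*A_sh_x,\qquad Z(t)=0.
\]
It\^o's formula for $(Z,\phi)$ gives $I_3=\sum_x\int_0^t(Z,B_x\phi+h_x)dw_x$. Furthermore,
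\[
-\frac d{ds}\|Z\|^2=\sum_x\big[-\|B_xZ\|^2+4(A_sh_x,B_xZ)\big]\le\sum_x\Big[-\frac12\|B_xZ\|^2+8\|A_sh_x\|^2\Big].
\]
Hence $\sup_s\|Z\|^2\le8J$ and $\int_0^t\sum_x\|B_xZ\|^2ds\le16J$. Using \eqref{two} again,
\[
\E I_3^2=\int_0^t\sum_x\big[\E(B_xZ,\phi)^2+(Z,h_x)^2\big]ds\le72\delta J.
\]
The shift $\phi^y$ solves \eqref{phi} with shifted source and noise. The sum over $y$ of the corresponding quantities $J$ is at most $\int_0^t\sum_{x,y}\|A_s\Pi_x\|_\HS^2\|h_{x+y}\|^2ds\le3\fe\|A\|_\HS^2$.

\emph{Step 3: the quadratic term.} For a function $F$ of $\phi$ write $\|F(\phi)\|_{(p)}^p=\sum_y\E|F(\phi^y)|^p$. Fix $t_1<\infty$ and define
\[
\fn_0=\sup_{t\le t_1}\|g_0(\phi(t))\|_{(4)}^2,\qquad\fn=\sup_{t\le t_1}\sup_{\|v\|\le2}\|(v,\phi(t))\|_{(4)}^2.
\]
Then $\fn_0<\infty$ and $\fn_0\le\fn$. The commutator $C_x=[A_s,B_x]$ is symmetric and $(1-\Pi_x)C_x(1-\Pi_x)=0$. Therefore
\[
(\phi,C_x\phi)=(\Pi_x\phi,C_x(2-\Pi_x)\phi)=g_x(\phi)(v_1,\phi)+g_{x+1}(\phi)(v_2,\phi),
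\]
with $\|v_1\|,\|v_2\|\le C\|C_x\|_\HS$. The Cauchy--Schwarz inequality gives $\|(\phi,C_x\phi)\|_{(2)}^2\le C\|C_x\|^2_\HS\,\fn_0\fn$. By \eqref{diss} and Step~2,
\begin{equation}\label{pre}
\sum_y\Var(\phi^y(t),A\phi^y(t))\le C\|A\|_\HS^2(\delta\fe+\fn_0\fn),\qquad t\le t_1.
\end{equation}

\emph{Step 4: closing the estimate.} Let $\|v\|\le2$ and $c_x(u)=\|\Pi_xS^*(u)v\|^2$. By Lemma~\ref{mean}, both the supremum and the integral of $\|c(u)\|_{\ell^1}$ over $u\ge0$ are bounded. Duhamel's formula reads
\[
(v,\phi(t))=\sum_x\int_0^t(S^*(t-s)v,B_x\phi+h_x)\,dw_x.
\]
The Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\|(v,\phi(t))\|_{(4)}^2\le C\int_0^t\Big\|\sum_xc_x(t-s)\|\Pi_x\phi(s)\|^2\Big\|_{(2)}ds+C\int_0^t\Big(\sum_x\|h_x\|^4\Big)^{1/2}ds.
\end{equation}
The last integral is at most $\sqrt{\delta\fe}$. The first is at most $C\fn_0$, so $\fn<\infty$.

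To improve the bound on the first integral, split the sum inside it into its mean and its fluctuation. By \eqref{two} and by \eqref{ito} with $A=1$, the sequence $\E\|\Pi_x\phi(s)\|^2$ is bounded by $C\delta$ and has sum at most $C\fe$. Its $\ell^2$ norm is thus at most $C\sqrt{\delta\fe}$, and by Young's inequality so is the contribution of the mean. To the fluctuation we apply \eqref{pre} with $A=\sum c_x\Pi_x$, for which $\|A\|_\HS\le C\|c\|_{\ell^2}$. We obtain
\[
\|(v,\phi(t))\|_{(4)}^2\le C\sqrt{\delta\fe}+C\vartheta(v)\sqrt{\fn_0\fn},\qquad\vartheta(v)=\int_0^\infty\|c(u)\|_{\ell^2}du\le C.
\]
Taking the supremum over $v$ gives $\fn\le C\sqrt{\delta\fe}+C\fn_0$. Taking $v=a_0$ gives $\fn_0\le C\sqrt{\delta\fe}+C\vartheta(a_0)\fn$. By Lemma~\ref{mean} and dominated convergence, $\vartheta(a_0)\to0$ as $\eps\to0$. For small $\eps$ we conclude that $\fn\le C\sqrt{\delta\fe}$, with $C$ independent of $t_1$. Now \eqref{pre} gives \eqref{four}.
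\end{proof}

For the source $h_x=B_xS(t)\psi$ we denote $\delta$ by $\delta_\eps$. Lemma~\ref{mean} and dominated convergence show that $\fe\le C\|\psi\|^2$ and $\delta_\eps\to0$.

\begin{cor}\label{var}
For $\psi\in H$ and all $t,k,\eta$, we have $\E|Q_\eta(t,k)-\E Q_\eta(t,k)|^2\le C\delta_\eps\|\psi\|^2$.
\end{cor}
\begin{proof}
By \eqref{N}, it suffices to consider $\sum_xe_x(\eta)g_x(\psi(t))g_{x+j}(\psi(t))$ for $j=0,1$. Substitute $\psi(t)=S(t)\psi+\phi$. The term linear in $\phi$ is handled by \eqref{two}. For the quadratic term, restrict the sum to $|x|\le2n$ and apply \eqref{four} to its real and imaginary parts, for which $\|A\|^2_\HS\le Cn$. Up to a factor of modulus one, the restricted sum evaluated at $\phi^y$ converges in mean square to the full sum, uniformly in $|y|\le n$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Asymptotics of second moments}\label{second}

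We treat two cases together.
\begin{itemize}
\item[(a)] $\psi\in H$, $\eta\in\T$, and $V_\si(t,dl)=\E[\Psi_{\si_1}(t,l)\Psi_{\si_2}^*(t,l-\eta)]\,dl$.
\item[(b)] $\psi$ is stationary, $\eta=0$, and $V(t,dl)$ is the matrix of spectral measures of $(\psi(t),-\psi^*(t))$.
\end{itemize}
Put $KV(k)=\sum_\si\int\rho_\eta(k,l)V_\si(dl)$. In case (a), $KV(t,k)=\E Q_\eta(t,k)$. In case (b), $KV(t,k)dt$ is the spectral density of $dN$. By \eqref{mode},
\begin{equation}\label{V}
\partial_tV=-\frac{i\Phi}\eps V+DV,\qquad (DV)_\si=-b\sum_{\iota=\pm}V_{\iota\si_2}-b_\eta\sum_{\iota=\pm}V_{\si_1\iota}+KV,
\end{equation}
where $\Phi$ acts componentwise. The operator $D$ is bounded and self-adjoint on $L^2(\T;\mathbb C^4)$. It is non-positive, because with $v=\sum_\si V_\si$,
\begin{equation}\label{neg}
\begin{split}
\langle DV,V\rangle&\le-\frac12\int(b+b_\eta)|v|^2+\iint\rho_\eta(k,l)v(l)v^*(k)\\
&=-\frac12\iint|\rho(k,l)v(k)-\rho(k-\eta,l-\eta)v(l)|^2.
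\end{split}
\end{equation}
Split $V=V^c+\Gamma$, where $V^c(t,dl)=S(t,l)V(0,dl)S^*(t,l-\eta)$ solves \eqref{V} without the term $KV$. Then $\Gamma$ takes values in $L^2$, vanishes at $t=0$, and solves \eqref{V} with the source $KV^c$ added to each component. By \eqref{SU},
\begin{equation}\label{src}
\|KV^c(t)\|_\infty\le C\int_\T(b+b_\eta)e^{-(b+b_\eta)t/2}|V(0,dl)|.
\end{equation}
The right side is integrable over $t\ge0$ and does not depend on $\eps$.

Write $\si\sim\si'$ if $\Phi_\si$ and $\Phi_{\si'}$ are the same constant function. Define
\[
(\bar KV)_\si(k)=\sum_{\si'\sim\si}\int\rho_\eta(k,l)V_{\si'}(dl),\qquad\bar D=-b-b_\eta+\bar K,\qquad\bar V(t)=e^{t\bar D}V(0).
\]

\begin{prop}\label{avg}
As $t\to\infty$, $\bar K\bar V(t,k)$ converges uniformly in $k$, and the limit is zero if $\eta\ne0$. For every $L>0$,
\begin{equation}\label{avg1}
\lim_{\eps\to0}\ \sup_{t\ge0,\ 0\le u\le L}\Big|\int_t^{t+u}\big[e^{i\Phi_\si(k)s/\eps}KV(s,k)-(\bar K\bar V)_\si(s,k)\big]ds\Big|=0.
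\end{equation}
This holds for all $k$ in case (a), and for all but countably many $k$ in case (b).
\end{prop}

\begin{proof}
\emph{Averaging.} If $\si\not\sim\si'$, the set
\[
\{l:\ \rho_\eta(k,l)\ne0,\ \Phi_{\si'}(l)=\Phi_\si(k)\}
\]
is finite. For non-constant $\Phi_{\si'}$ this is Lemma~\ref{res}. For constant $\Phi_{\si'}$ the set is empty. Indeed, $\Phi_\si(k)-\Phi_{\si'}$ is then a non-zero constant, or $\pm2\om(k)$, or $\pm2\om(k-\eta)$, and so vanishes only if $\rho_\eta(k,\cdot)=0$. In case (b) the set is contained in $\{l:\om(l)=\om(k)\}$, so it meets a given countable set for only countably many $k$.

Let $F$ be a vector of finite measures, absolutely continuous in case (a). For $k$ as in the statement, dominated convergence now gives
\begin{equation}\label{avg2}
\sup_{t\ge0,\ u\le L}\Big|\int_t^{t+u}\big[e^{i\Phi s/\eps}Ke^{-i\Phi s/\eps}F-\bar KF\big](k)\,ds\Big|\longrightarrow0.
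\end{equation}
Put $D^\eps(s)=e^{i\Phi s/\eps}De^{-i\Phi s/\eps}$. Its off-diagonal multiplication terms carry the factors $e^{\pm2i\om(k)s/\eps}$ or $e^{\pm2i\om(k-\eta)s/\eps}$. Thus $\int_0^tD^\eps(s)F\,ds\to t\bar DF$ in $L^2$ for $F\in L^2$, locally uniformly in $t$. In particular, $\bar D$ is self-adjoint and non-positive.

\emph{Bounded times.} Let $\bar V^c=e^{-(b+b_\eta)t}V(0)$, $\bar\Gamma=\bar V-\bar V^c$ and $\Gamma^\eps=e^{i\Phi t/\eps}\Gamma$. By \eqref{SU}, $e^{i\Phi t/\eps}V^c-\bar V^c=O(\eps)$ in total variation, uniformly in $t$. We have
\[
\Gamma^\eps(t)-\bar\Gamma(t)=\int_0^tD^\eps(\Gamma^\eps-\bar\Gamma)\,ds+\int_0^t\big[(D^\eps-\bar D)\bar\Gamma+e^{i\Phi s/\eps}KV^c-\bar K\bar V^c\big]ds.
\]
Approximating $\bar\Gamma$ and $\bar V^c$ by step functions, we see that the last integral tends to zero in $L^2$, locally uniformly. By Gronwall's inequality, so does $\Gamma^\eps-\bar\Gamma$.

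\emph{All times.} The equation for $\bar\Gamma$ has the generator $\bar D$ and an integrable source. By the spectral theorem, $\bar\Gamma(t)\to\Gamma_\infty\in\ker\bar D$. On components with a non-constant phase, $\bar D$ is multiplication by $-b-b_\eta$, so these components of $\Gamma_\infty$ vanish. Hence $F(\tau)=e^{-i\Phi\tau}\Gamma_\infty$ is periodic. The non-positive function $\langle DF(\tau),F(\tau)\rangle$ has mean $\langle\bar D\Gamma_\infty,\Gamma_\infty\rangle=0$. It follows that $DF(\tau)=0$ for all $\tau$, that is, $D^\eps(s)\Gamma_\infty=0$. Since $D^\eps\le0$,
\[
\|\Gamma^\eps(t)-\Gamma_\infty\|\le\|\Gamma^\eps(t_1)-\Gamma_\infty\|+2\int_{t_1}^\infty\|KV^c(s)\|_\infty ds,\qquad t\ge t_1.
\]
Let $\eps\to0$ and then $t_1\to\infty$, using \eqref{src}. We conclude that $e^{i\Phi t/\eps}V(t)-\bar V(t)\to0$ in total variation, uniformly over $t\ge0$. The function $\bar V$ is continuous and has a limit at infinity. It is therefore a uniform limit of step functions with finitely many steps, and \eqref{avg2} yields \eqref{avg1}.

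Finally, $\bar K\bar V(t)\to\bar K\Gamma_\infty$. For $v=\sum_\si F_\si(\tau)$, \eqref{neg} gives $\rho(k,l)v(k)=\rho(k-\eta,l-\eta)v(l)$ a.e. Combining this with the same identity for $(l,k)$, we get $[\rho^2(k,l)-\rho^2(k-\eta,l-\eta)]v(k)=0$. If $\eta\ne0$, the bracket is a non-zero trigonometric polynomial, so $v=0$. Then $KF(\tau)=0$ for all $\tau$, and $\bar K\Gamma_\infty=0$ by \eqref{avg2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{pf1}

At $k=0$ both processes in \eqref{main1} equal $\hat\psi(0)$, so we consider only $k\ne0$. Put
\[
M^\eps(t,k)=i\int_0^te^{i\om(k)s/\eps}dN(s,k),\qquad\Delta(t)=\tilde\psi^{(\eps)}(t)-e^{-bt}\hat\psi-\cJ M^\eps(t).
\]
Duhamel's formula for \eqref{mode}, with \eqref{Q} and \eqref{SU}, gives $\E|\Psi_\pm(t,k)|^2\le C$ and $\E|\Delta(t,k)|^2\le C\eps^2$. Also $\dot\Delta=-b\Delta-be^{i\om t/\eps}\Psi_-$. Since $\sup_{[t,t+t_*]}|\Delta|^2\le|\Delta(t)|^2+2\int_t^{t+t_*}|\Delta||\dot\Delta|$, we get
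\begin{equation}\label{Delta}
\tn{\Delta(\cdot,k)}\le C\sqrt\eps.
\end{equation}
The brackets of $M^\eps$ are
\begin{equation}\label{bre}
\begin{aligned}
d\langle M^\eps(k),M^{\eps*}(k')\rangle_t&=e^{i\Phi^\eta_{++}(k)t/\eps}Q_\eta(t,k)\,dt,&\eta&=k-k',\\
d\langle M^\eps(k),M^\eps(k')\rangle_t&=-e^{i\Phi^\eta_{+-}(k)t/\eps}Q_\eta(t,k)\,dt,&\eta&=k+k'.
\end{aligned}
\end{equation}
If $\eta\in G_+$, the identity $V_{--}(t,l)=V_{++}(t,\eta-l)$ passes to $\bar V$. Hence $\bar V_{++}=\cE_\eta$ and $(\bar K\bar V)_{++}=\cR_\eta$. If $\eta\in G_-$, then $\bar V_{+-}=-\cE_\eta$ and $(\bar K\bar V)_{+-}=-\cR_\eta$. In the other cases these components of $\bar K\bar V$ vanish. By Corollary~\ref{var} and Proposition~\ref{avg}, the increments of \eqref{bre} and \eqref{br} differ by $o(1)$ in $L^1(\mathbb P)$, uniformly over intervals of bounded length.

We recall the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Suppose that the brackets of continuous vector martingales starting at $0$ converge in probability, at each time, to a continuous deterministic function. Then the martingales converge in law to the Gaussian martingale with that bracket. If the brackets converge in $L^1$, the convergence holds in $W_2$ on bounded intervals. To see this, stop when the trace of the bracket exceeds the final value of its limit by $1$. The stopped martingales are bounded in $L^4$, and the remainders tend to zero in $L^2$.

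Take any sequences $\eps_j\to0$ and $t_j\ge0$. Passing to a subsequence, assume that $t_j$ converges in $[0,\infty]$. Fix $L$ and put $u_j=(t_j-L)^+$. Since $\cR_\eta$ has a limit at $t=\infty$, the processes
\[
M^{\eps_j}(u_j+\cdot)-M^{\eps_j}(u_j)\qquad\text{and}\qquad M(u_j+\cdot)-M(u_j),
\]
taken at the given modes, have the same limit in $W_2$ on $[0,L+t_*]$. For $s\in[t_j,t_j+t_*]$,
\begin{equation}\label{memory}
\cJ M^\eps(s)=e^{-b(s-u_j)}\cJ M^\eps(u_j)+\int_{u_j}^se^{-b(s-s')}dM^\eps(s'),
\end{equation}
and likewise for $M$. The first term vanishes if $u_j=0$, and is otherwise $O(e^{-bL})$ in mean square. After integration by parts, the second is a Lipschitz function of the increments above. Using \eqref{Delta}, we let $j\to\infty$ and then $L\to\infty$ to obtain (i).

To prove (ii), note that by \eqref{SU} the difference $\tilde\psi^{(\eps)}(t)-e^{-bt}\hat\psi$ is the transform of $e^{i\om t/\eps}\phi(t)$, up to $O(\eps)$ in $L^2$. For a unit vector $v$ put $v_t=e^{-i\om t/\eps}v$. Then
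\[
d(v_t,\phi)=\frac12\Big(\sum_xB_x^2v_t,\phi\Big)dt+\sum_x\big[(v_t,h_x)-(B_xv_t,\phi)\big]dw_x.
\]
By \eqref{two} and Doob's inequality, $\tn{(v_t,\phi)}^2\le C\delta_\eps$. So the quantity in \eqref{main2} is at most
\begin{equation}\label{weak}
C(\delta_\eps^{1/2}+\eps).
\end{equation}

Part (iii) follows from (i) and \eqref{br}. Indeed, as $t\to\infty$ we have $\cR_\eta\to0$ for $\eta\ne0$ by Proposition~\ref{avg}, and $\cR_0\to2b\|\psi\|^2$ by \cite[Remark 1]{KOR}.\qed

\section{Proof of Theorem \ref{thm2}}\label{pf2}

\subsection{Estimates of the brackets}

Put $\chi_\eps(t)=\min(1,\eps/t)^{1/m}$, so that $\int_0^1\chi_\eps^2dt\le C\kappa_\eps^2$. By the definition of $m$ and van der Corput's lemma, each non-constant phase satisfies
\begin{equation}\label{vdc}
\Big|\int_\T e^{-i\Phi_\si t/\eps}f\,dl\Big|\le C\chi_\eps(t)\|f\|_{BV}.
\end{equation}

\begin{lm}\label{delta}
We have $\delta_\eps\le C\kappa_\eps^2$.
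\end{lm}
\begin{proof}
By \eqref{SU}, replacing $S$ by $U$ costs $O(\eps^2)$. It is therefore enough to prove that
\[
\sup_x\Big|\int_\T e^{2\pi ixl-i\om(l)t/\eps}(1-e^{-2\pi il})e^{-b(l)t}\hat\psi(l)\,dl\Big|\le C\chi_\eps(t)(1+t)^{-(1-1/m)/2}.
\]
We may assume $\tau=t/\eps\ge1$. The choice $k'=-k$ in \eqref{order} shows that, wherever $\om$ is analytic, one of $\om'',\dots,\om^{(m)}$ is non-zero. The amplitude has $BV$ norm at most $C(1+t)^{-1/2}$. This gives the bound, except for a neighbourhood of $0$ in the unpinned case.

There we use dyadic intervals $|l|\sim\lambda$. On such an interval $|\om''|\ge c\lambda^{m-1}$, and the amplitude has $BV$ norm at most $C\lambda e^{-c\lambda^2t}$. Its contribution is at most
\[
C\lambda^2e^{-c\lambda^2t}\min\{1,(\tau\lambda^{m+1})^{-1/2}\}\le C\tau^{-1/m}\lambda^{1-1/m}e^{-c\lambda^2t}.
\]
Summing over $\lambda$ finishes the proof.
\end{proof}

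\begin{lm}\label{Qrate}
For fixed $\eta$ and $k$,
\[
\sup_{t\ge0}\int_t^{t+1}\E|Q_\eta(s,k)-1_{\{\eta=0\}}\cR(s,k)|^2ds\le C\kappa_\eps^2.
\]
\end{lm}
\begin{proof}
By Corollary~\ref{var} and Lemma~\ref{delta}, it suffices to show that
\begin{equation}\label{goal}
|KV(t,k)-1_{\{\eta=0\}}\cR(t,k)|\le C(\chi_\eps(t)+\eps^{1/m}).
\end{equation}
If $\eta\ne0$, no phase is constant and $b+b_\eta\ge c$. From \eqref{SU}, \eqref{vdc} and $D\le0$ we get
\begin{equation}\label{Gam}
\|KV^c(t)\|_\infty\le C(\chi_\eps(t)+\eps)e^{-ct},\qquad\|\Gamma(t)\|\le C\eps^{1/m}\min(1,t)^{1-1/m}+C\eps.
\end{equation}
This gives \eqref{goal}.

Let $\eta=0$. Denote by $\mathsf R$ the operator with kernel $R_0$, and put $\cL=\mathsf R-2b$. This operator is symmetric and non-positive on $L^2$, and $R_0(k,l)\le Cb(k)b(l)$. Define real even functions by $\Sigma=V_{++}+V_{--}$ and $P+iZ=2V_{+-}$. Then $KV=\frac12\mathsf R(\Sigma+P)$, and \eqref{V} gives
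\[
\dot\Sigma=\cL(\Sigma+P),\qquad\dot P=\frac{2\om}\eps Z+\cL(\Sigma+P),\qquad\dot Z=-\frac{2\om}\eps P-2bZ.
\]
Put $\bar\Sigma=e^{t\cL}\Sigma(0)$, so that $\cR=\frac12\mathsf R\bar\Sigma$. With $z=2i\om/\eps+2b$, set
\[
P^0+iZ^0=e^{-zt}(P+iZ)(0),\qquad f_1=2b\operatorname{Re}\frac{P^0+iZ^0}z,\qquad f_2=-\frac\eps{2\om}\cL\bar\Sigma.
\]
Since $b^{1/2}\le C\om$, we have $|f_1|\le C\eps b^{1/2}e^{-2bt}$ and $\|f_2\|\le C\eps$. The triple $(\bar\Sigma+f_1,P^0,Z^0+f_2)$ solves the system with $(F_1,F_1,F_2)$ added to the right sides, where
\[
F_1=-\cL f_1-\mathsf RP^0,\qquad F_2=-\frac\eps{2\om}\mathsf R\cL\bar\Sigma.
\]
Here $\|\cL f_1\|\le C\|bf_1\|\le C\eps(1+t)^{-3/2}$. By \eqref{vdc}, $\|\mathsf RP^0\|_\infty\le C\chi_\eps(t)(1+t)^{-1}$. Consequently,
\[
\int_0^\infty\|F_1\|dt\le C\eps^{1/m},\qquad\int_0^\infty\|b^{-1/2}F_2\|^2dt\le C\eps^2\int_0^\infty\|\cL\bar\Sigma\|^2dt\le C\eps^2,
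\]
the last step by the spectral theorem. The difference $E=(E_1,E_2,E_3)$ of the exact and approximate solutions satisfies $\|E(0)\|\le C\eps$ and
\[
\frac12\frac d{dt}\|E\|^2\le-2\|b^{1/2}E_3\|^2+2\|E\|\|F_1\|+|\langle E_3,F_2\rangle|\le2\|E\|\|F_1\|+\|b^{-1/2}F_2\|^2.
\]
Thus $\sup_t\|E(t)\|\le C\eps^{1/m}$, and \eqref{goal} follows.
\end{proof}

\subsection{The upper bound}

The bound for \eqref{main2} follows from \eqref{weak} and Lemma~\ref{delta}. For \eqref{main1} we construct a coupling. We may assume that the set of modes is symmetric and does not contain $0$. For these modes $\cR(t,k)=\cR(t,-k)$ is Lipschitz in $t$, positive, and has a positive limit. It is therefore bounded below.

Form a real vector martingale from $\operatorname{Re}N(k)$ and $\operatorname{Im}N(k)$ for the modes in $(0,1/2)$, and from $N(1/2)$ if that mode is present. Let $\Lambda^\eps$ be the density of its bracket. Lemma~\ref{Qrate} compares $\Lambda^\eps$ with a deterministic diagonal matrix $\Lambda\ge c$, whose entries are $\cR(t,k)/2$ or $\cR(t,1/2)$. Taking matrix elements between eigenbases of the two matrices shows that
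\[
\|(\Lambda^\eps)^{1/2}-\Lambda^{1/2}\|_\HS\le C\|\Lambda^\eps-\Lambda\|_\HS.
\]
On an extended probability space, our martingale is the integral of $(\Lambda^\eps)^{1/2}$ against a Brownian motion \cite[Theorem 3.4.2]{KaS}. Replacing $\Lambda^\eps$ by $\Lambda$ in this integral turns $M^\eps(k)$ into
\[
\int_0^t\cR^{1/2}(s,k)\,dY_k(s),\qquad Y_k(t)=i\int_0^te^{i\om(k)s/\eps}dw'_k(s).
\]
Here $w'_{-k}=w_k'^*$, and the $w'_k$ with $0<k\le1/2$ are independent standard Brownian motions. They are complex, except that $w'_{1/2}$ is real.

The integral $\int_0^te^{2i\om(k)s/\eps}ds$ vanishes at the multiples of $\pi\eps/\om(k)$. On this grid, $Y_k$ and $Y_{-k}$ thus have the law of independent standard complex Brownian motions (of a single one if $k=1/2$). Inserting independent bridges, we obtain independent complex Brownian motions $w_k$ that agree with $Y_k$ on the grids. The Gaussian maximal inequality gives $\tn{Y_k-w_k}\le C\sqrt{\eps\log(1/\eps)}$.

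Set $M(k)=\int\cR^{1/2}dw_k$. We use Doob's inequality and Lemma~\ref{Qrate} for the first replacement, and integration by parts for the second. This gives
\[
\sup_{t\ge0}\E\sup_{u\le1}\big|(M^\eps-M)(t+u,k)-(M^\eps-M)(t,k)\big|^2\le C\kappa_\eps^2.
\]
Split the integral $\cJ(M^\eps-M)$ into unit intervals and integrate by parts on each. Since $b(k)>0$, the bounds sum to $\tn{\cJ(M^\eps-M)}\le C\kappa_\eps$. Together with \eqref{Delta}, this proves (i).

\subsection{The lower bounds}

For the pair $k,-k$, fix a small $\theta>0$ and let $t_j=j\theta\eps$. For a path $X=(X_1,X_2)$ put
\[
F(X)=\max_{t_{j+1}\le t_*}\Big|e^{-i\om(k)t_j/\eps}\big[X_1\big]_{t_j}^{t_{j+1}}+e^{i\om(k)t_j/\eps}\big[X_2^*\big]_{t_j}^{t_{j+1}}\Big|.
\]
This functional is $4$-Lipschitz. For both processes the drifts contribute $O(\eps)$ to $\E F$. For $\tilde\psi^{(\eps)}$, the martingale part of the $j$-th term is
\[
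-2\int_{t_j}^{t_{j+1}}\sin\big(\om(k)(s-t_j)/\eps\big)\,dN(s,k).
\]
Its bracket is at most $C\theta^3\eps$ by \eqref{Q}. Hence $\E F\le C\theta^{3/2}\sqrt{\eps\log(1/\eps)}$ for small $\eps$. For $\tilde\psi$, the martingale parts are independent Gaussian variables of variance at least $c\theta\eps$, so $\E F\ge c\theta^{1/2}\sqrt{\eps\log(1/\eps)}$. A sufficiently small $\theta$ gives the first bound in (ii).

For the second, let $\hat\psi$ be smooth and supported in a small neighbourhood of $k$, with $\hat\psi(k)=1$. Take $\eta=2k$. By \eqref{bre},
\[
\E[\cJ M^\eps(t,k)]^2=-\int_0^te^{-2b(k)(t-s)}e^{2i\om(k)s/\eps}KV(s,k)\,ds,
\]
whereas $\E[\cJ M(t,k)]^2=0$. Let $t\le1$. By \eqref{Gam}, the part $\Gamma$ of $V$ contributes at most $C\eps^{1/m}t^{2-1/m}+C\eps$.

In $V^c$ we replace $S$ by $U$, at a cost $O(\eps)$. The components $++$ and $--$ vanish by the choice of the support. The component $-+$ oscillates in $s$ with frequency at least $2\om(k)/\eps$, and contributes $O(\eps)$. On the support of the component $+-$, the only critical point of $\Phi_{+-}$ is $l=k$. It has order $m$, the critical value is $2\om(k)$, and $\rho_\eta(k,k)=-\rho^2(k,k)\ne0$. The method of stationary phase \cite[Chapter VIII]{St} shows that this component contributes
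\[
c_0e^{-2b(k)s}(\eps/s)^{1/m}(1+o(1)),\qquad c_0\ne0,
\]
to $e^{2i\om(k)s/\eps}KV(s,k)$. By \eqref{vdc} we may integrate this asymptotics in $s$. Therefore
\[
\liminf_{\eps\to0}\eps^{-1/m}\big|\E[\cJ M^\eps(t,k)]^2\big|\ge ct^{1-1/m}-Ct^{2-1/m},
\]
which is positive for a small $t$. Recall that $\Delta(t,k)=O(\eps)$ in $L^2(\mathbb P)$. The inequality $|\E X^2-\E Y^2|\le\|X-Y\|_2\|X+Y\|_2$ holds for every coupling, and completes the proof of (ii).

\subsection{Nearest neighbour interactions}

Let $\om_0=0$. On either side of $h=0$, the function $\om(k+h)\pm\om(k'+h)$ is a non-zero solution of $y''=-\pi^2y$. Its first two derivatives cannot both vanish. Also $|\om''(h)|\ge ch$ for small $h>0$. Thus $m=2$.

Let $\om_0>0$. After rescaling both variables, $\om^2=A-B\cos h$ with $A^2-B^2=1$ and $A>1$. Every translate $y$ of $\pm\om$ satisfies
\[
4y'^2=2A-y^2-y^{-2},\qquad 4y''=f(y):=y^{-3}-y.
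\]
Suppose that two such functions $y_1>0$ and $y_2$ have equal first and second derivatives at a point. If their values there also agree, they coincide, which is the case omitted from \eqref{order}. Otherwise the first equation gives $y_2\in\{-y_1,\pm1/y_1\}$ at that point. Since $f(-y)=-f(y)$ and $f(1/y)=-y^2f(y)$, the second equation then forces $y_1=1$ and $y_2=-1$.

In that case $y_1'=y_2'\ne0$ and the third derivatives agree. The fourth derivatives differ, since $f''(\pm1)=\pm12$. Hence $G=\{0\}$ and $m\le4$. The value $1$ is taken at some $k\notin\{0,1/2\}$, and there $\om(k+h)+\om(k-h)-2\om(k)$ has a zero of order $4$. So $m=4$. In both cases (ii) shows that the rate is attained.\qed

\section{Spatially homogeneous initial data}\label{pf3}

We now prove Theorem~\ref{thm3}. Write $\cD(X)=\E|X-\E X|$ and $\bar g_x(t)=g_x(S(t)\psi)$. By \eqref{SU},
\begin{equation}\label{gbar}
\E\bar g_0^2(t)\le C\int_\T be^{-bt}d\mu,
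\end{equation}
and the right side is integrable over $t\ge0$.

Let $M^\eps_y$, $y\in\Z$, be the coordinates of $M^\eps$ in physical space. Their real and imaginary parts have the form $\sum_x\int(e^{-i\om s/\eps}v,B_x\psi(s))dw_x$. The densities of their brackets are thus finite linear combinations of the quantities
\begin{equation}\label{Y}
Y(s)=\sum_xc_x(s/\eps)\,g_x(\psi(s))\,g_{x+j}(\psi(s)),\qquad j=0,1,
\end{equation}
with weights $c_x(\tau)=g_x(e^{-i\tau\om}v)\,g_x(e^{-i\tau\om}v')$, $v,v'\in H$. Our task is to show that $Y$ becomes deterministic.

\subsection{The weights}

Call a weight \emph{elementary} if $c_x(\tau)=\tau^{-1}A(x/\tau)e^{i\tau\Theta(x/\tau)}$, where $A\in C_c^\infty(\R)$ and $\Theta$ is smooth and real, and one of the following holds on the support of $A$: either $\Theta''\ne0$, or $\Theta$ is affine with slope $-2\pi\eta$, $\eta\in G$.

\begin{lm}\label{elem}
For every $\lambda>0$, each weight in \eqref{Y} is, for all large $\tau$, within $\lambda$ in $\ell^1$ of a fixed finite sum of elementary weights.
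\end{lm}
\begin{proof}
By density and bilinearity, assume that each of $\hat v,\hat v'$ is smooth and supported inside a subinterval of $(0,1)$ on which $\om''\ne0$. By the method of stationary phase, the two factors of $c_x$ equal
\[
\operatorname{Im}\big[\tau^{-1/2}A_n(x/\tau)e^{i\tau\Theta_n(x/\tau)}\big],\qquad n=1,2,
\]
up to $o(1)$ in $\ell^2$. Here $A_n\in C_c^\infty$ and $\Theta_n'=2\pi l_n$, where $l_n(y)$ is the analytic solution of $\om'(l_n)=2\pi y$ in the given interval. The product has the phases $\pm\Theta_1\pm\Theta_2$.

If such a phase is not affine, its second derivative has finitely many zeros on the support. We cut out small neighbourhoods of them. If it is affine, then $l_1\pm l_2$ equals a constant $\eta$. In that case $\om'(l)=\mp\om'(l-\eta)$ on an interval, and $\eta\in G$ by Lemma~\ref{res}.
\end{proof}

\subsection{A law of large numbers for the mean wave}

\begin{lm}\label{lln}
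Let $\theta,t_0>0$, $j\in\{0,1\}$, and let $c$ be elementary. As $\eps\to0$,
\begin{gather}
\int_0^\infty\E\big[\bar g_0^2(t);\,|\bar g_0(t)|>\theta\eps^{-1/2}\big]dt\to0,\label{ui}\\
\int_0^\infty\sup_{\tau\ge t_0/\eps}\cD\Big(\sum_xc_x(\tau)\bar g_x(t)\bar g_{x+j}(t)\Big)dt\to0.\label{lln2}
\end{gather}
\end{lm}

\begin{proof}
\emph{Reductions.} Both claims are stable under approximation of $\bar g$ by jointly stationary fields in $L^2(dt\times\mathbb P)$, uniformly in small $\eps$. By \eqref{gbar} we may restrict to $t\le t_1$. We may then replace $S$ by $U$ and freeze $e^{-bt}$ on short time intervals. So it is enough to consider
\[
X(t)=e^{-i\om t/\eps}\zeta,\qquad X'(t)=e^{-i\om t/\eps}\zeta',
\]
and the products $X_{\si_1,x}X'^*_{\si_2,x}$, where $X_+=X$ and $X_-=X^*$. The fields $\zeta,\zeta'$ are stationary functions of $\psi$. They are gradients, so they have no spectral atom at $0$. After truncating them and applying a smooth multiplier, we may assume that they are bounded, and are fixed by a smooth, real, even multiplier $\chi$ that vanishes near $0$.

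Put $\xi=\sqrt\eps\,\chi(\zeta1_{\{|x|\le L/\eps\}})$, and define $\xi'$ similarly. These vectors are bounded in $H$. For $L$ large, repeated integration by parts in the kernel of $\chi e^{-i\om t/\eps}$ gives
\begin{equation}\label{loc}
X_x(t)=\eps^{-1/2}(e^{-i\om t/\eps}\xi)_x+O(\eps),\qquad|x|\le1/\eps,\quad t\le t_1.
\end{equation}

\emph{Proof of \eqref{ui}.} The $TT^*$ argument, Young's inequality in time and \eqref{disp} give
\[
\int_0^{t_1}\|e^{-i\om t/\eps}\xi\|_{\ell^\infty}^2dt\le\|\xi\|^2\int_{-t_1}^{t_1}\|e^{-i\om t/\eps}\mathbf 1_0\|_{\ell^\infty}dt=o(1).
\]
Averaging over $|x|\le1/\eps$ and using stationarity, we get
\begin{equation}\label{l4}
\eps\int_0^{t_1}\E|X_0(t)|^4dt\le C\,\E\int_0^{t_1}\|e^{-i\om t/\eps}\xi\|^4_{\ell^4}dt+o(1)\longrightarrow0.
\end{equation}
Chebyshev's inequality now gives \eqref{ui}.

\emph{Weights with $\Theta''\ne0$.} The second derivative test for exponential sums \cite[Theorem 5.9]{Ti} bounds a sum of length $O(\tau)$, whose phase has second derivative of size $1/\tau$, by $C\tau^{1/2}$. By partial summation, $\|\hat c(\tau)\|_\infty\le C\tau^{-1/2}$. By stationarity, the variance of $\sum_xc_xX_{\si_1,x}X'^*_{\si_2,x}$ is then at most $C\eps\,\E(|X_0|^4+|X_0'|^4)$. So \eqref{l4} gives \eqref{lln2}.

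\emph{Weights with an affine phase.} Let $d_x=\eps A_1(\eps x)e_x(\eta)$, where $A_1$ is a smooth probability density supported in $(-\lambda,\lambda)$, $\lambda<1$. For $\tau\ge t_0/\eps$ we have $\|c(\tau)-c(\tau)*d\|_{\ell^1}\le C\lambda+o(1)$. By stationarity, it suffices to treat the weight $d$. Write $A_1(y)=\int_\R\check A_1(u)e^{-2\pi iuy}du$. By \eqref{loc} and Parseval's identity,
\begin{gather*}
\sum_xd_xX_{\si_1,x}X'^*_{\si_2,x}=\int_\R\check A_1(u)F(t,u)\,du+o(1),\\
F(t,u)=\int_\T e^{-it\Phi_\si^{\eta+\eps u}(l)/\eps}\,\nu_\eps(dl),\qquad\nu_\eps(dl)=\hat\xi_{\si_1}(l)\,\hat\xi'_{\si_2}(l-\eta-\eps u)^*\,dl.
\end{gather*}
Since $F$ is bounded, it remains to show that $\int_0^{t_1}\cD(F(t,u))dt\to0$ for each $u$.

For every continuous $f$, the integral $\int f\,d\nu_\eps$ converges a.s.\ to a constant. To see this, absorb the factors $\chi$ into $f$ and approximate by trigonometric polynomials. We are led to sums $\eps\sum_{|x|\le L/\eps}e_x(\eta)e^{-2\pi i\eps ux}Z_x$, where $Z$ is a bounded stationary function of $\psi$. The sequence $e_x(\eta)$ has period $|G|$, so Birkhoff's theorem for the shift by $|G|$ applies. In the same way, $|\hat\xi|^2dl$ converges weakly, a.s., to $2L$ times the spectral measure of $\zeta$.

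If $\Phi_\si^\eta$ is constant, then $\Phi_\si^{\eta+\eps u}(l)=\Phi^\eta_\si+\si_2\eps u\,\om'(l-\eta)+O(\eps^2)$ on the support of $\nu_\eps$. The previous paragraph gives $\cD(F)\to0$.

Suppose that $\Phi_\si^\eta$ is not constant. The projection on the closed span of the eigenfunctions of the shift is a conditional expectation, so it preserves boundedness. By bilinearity, we may thus assume that each of $\zeta,\zeta'$ has a purely atomic or an atomless spectral measure. If both are atomic, an approximation in $L^2$ reduces the claim to eigenfunctions. These evolve by deterministic phase factors, so the claim follows from the case $t=0$, which was just treated.

If one of the spectral measures is atomless, then a.s.\ every weak limit $\nu$ of $|\nu_\eps|$ is atomless, by the Cauchy--Schwarz inequality. By Lemma~\ref{res}, the set $\{\Phi_\si^\eta(l)=\Phi_\si^\eta(l')\}$ is $\nu\otimes\nu$-null. Hence, a.s.,
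\[
\int_0^{t_1}|F|^2dt\le\iint\min\Big\{t_1,\frac{2\eps}{|\Phi_\si^{\eta+\eps u}(l)-\Phi_\si^{\eta+\eps u}(l')|}\Big\}|\nu_\eps|(dl)\,|\nu_\eps|(dl')\longrightarrow0.
\]
Bounded convergence finishes the proof.
\end{proof}

\subsection{Self-averaging of the brackets}

We first transfer Proposition~\ref{key} to a source $h$ that is a stationary function of $\psi$. Now put $\fe=\int_0^\infty\E\|h_0\|^2dt$. Condition on $\psi$ and restrict the source to $|x|\le2n$. As $n\to\infty$, the solutions of \eqref{phi} converge in mean square in $H^{-1}$, by Gronwall's inequality. Thus, for forms $A$ that involve finitely many sites, \eqref{ito} gives
\begin{equation}\label{cond}
\E[(\phi(t),A\phi(t))\,|\,\psi]=\int_0^t\sum_x(h_x(s),A(t-s)h_x(s))\,ds.
\end{equation}
The contraction of the trace norm gives $\sum_x\|\Pi_xA(t)\Pi_x\|\le3\|A\|_{\rm tr}$. In particular,
\begin{equation}\label{stab}
\sup_{t\ge0}\E|\phi_0(t)|^2\le C\fe.
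\end{equation}
Suppose in addition that $\int_0^\infty\sup_x\|h_x\|^2dt\le\delta$ for a constant $\delta$. Then \eqref{two} holds conditionally on $\psi$, for finitely supported $v$, and
\begin{equation}\label{cvar}
\E\Var[(\phi(t),A\phi(t))\,|\,\psi]\le C\delta\fe\|A\|_\HS^2.
\end{equation}
Indeed, for the restricted source the expectation of the sum in \eqref{four} is at most $Cn\delta\fe\|A\|_\HS^2$. Choose its smallest term with $|y|\le n$. By stationarity, that term is the left side of \eqref{cvar} for a source restricted to an interval containing $[-n,n]$. Fatou's lemma gives \eqref{cvar}.

\begin{lm}\label{self}
The quantities \eqref{Y} satisfy $\sup_{t\ge0}\int_t^{t+1}\cD(Y(s))ds\to0$ as $\eps\to0$.
\end{lm}
\begin{proof}
Take $h_x=B_xS(t)\psi$. By \eqref{gbar} and \eqref{stab}, $\E|\psi_0(s)|^2\le C$. We may therefore discard the times $s\le t_0$, for a small $t_0$. By Lemma~\ref{elem} we may also assume that $c$ is elementary. Then $\|c(s/\eps)\|_{\ell^1}\le C$ and $\|c(s/\eps)\|_{\ell^2}^2\le C\eps$. Substitute $\psi(s)=S(s)\psi+\phi(s)$ and write $Y=Y_0+Y_1+Y_2$, where $Y_n$ has degree $n$ in $\phi$.

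The term $Y_0$ is covered by \eqref{lln2}. By \eqref{cond}, $\E[Y_2(s)|\psi]$ is the integral over $u\le s$ of a linear combination of translates of the sums $\sum_xc_x(s/\eps)\bar g_x(u)\bar g_{x+j'}(u)$, $j'=0,1$. The coefficients are deterministic and uniformly summable, by the trace norm bound. So \eqref{lln2} gives $\cD(\E[Y_2(s)|\psi])\to0$, uniformly in $s\ge t_0$.

For the remaining terms, truncate the source:
\[
h'_x(t)=h_x(t)1_{\{t\le t_1,\ \|h_x(t)\|\le\theta\eps^{-1/2}\}},\qquad\lambda_\eps^2=\int_0^\infty\E\|h_0-h_0'\|^2dt.
\]
By \eqref{stab}, this changes $Y_1$ and $Y_2$ by at most $C\lambda_\eps$ in $L^1(\mathbb P)$. For $h'$ we can take $\delta=t_1\theta^2/\eps$. The conditional form of \eqref{two}, together with \eqref{cvar}, gives
\[
\E|Y_1|+\E\big|Y_2-\E[Y_2|\psi]\big|\le C\lambda_\eps+C\delta^{1/2}\|c(s/\eps)\|_{\ell^2}\le C\lambda_\eps+C\theta\sqrt{t_1},
\]
uniformly in $s\ge t_0$. By \eqref{ui} and \eqref{gbar}, the right side vanishes when we let $\eps\to0$, then $\theta\to0$, and then $t_1\to\infty$.
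\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

The mean densities of $\langle M_x^\eps,M_y^{\eps*}\rangle$ and $\langle M_x^\eps,M_y^\eps\rangle$ are, respectively,
\[
\int_\T KV(s,k)e^*_{x-y}(k)\,dk\qquad\text{and}\qquad-\int_\T e^{2i\om(k)s/\eps}KV(s,k)e^*_{x-y}(k)\,dk,
\]
and $0\le KV\le Cb$. We apply Proposition~\ref{avg}, dominated convergence and Lemma~\ref{self}. They show that the increments of these brackets and of those of $M$ differ by $o(1)$ in $L^1(\mathbb P)$, uniformly over intervals of bounded length.

Now take $\eps_j,t_j,u_j$ as in Section~\ref{pf1}. The martingale central limit theorem applies to finitely many coordinates of $M^{\eps_j}(u_j+\cdot)-M^{\eps_j}(u_j)$. It also applies after conditioning on any event of positive probability determined by $\psi$, so the limit is independent of $\psi$. By Doob's inequality, the coordinates $|x|>n$ contribute at most $C\sum_{|x|>n}(1+x^2)^{-\gamma}$ to the expected squared norm in $C([0,L+t_*];H^{-\gamma})$. The increments of $M^{\eps_j}$ and of $M$ thus have the same limit in $W_2$ in this space, jointly with $\hat\psi$.

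The operator $b$ is bounded on $H^{-\gamma}$, so the second term of \eqref{memory} is a Lipschitz function of these increments. It remains to bound the first term of \eqref{memory} and the error $\Delta$. By $KV\le Cb$ and \eqref{SU}, their coordinates have second moments at most $C\int e^{-2bL}dk$ and $C\eps^2$, respectively. Their time derivatives have bounded second moments. The argument for \eqref{Delta} therefore makes their suprema over a window of length $t_*$ small, first for each coordinate and then, by stationarity, in $H^{-\gamma}$. The same bound holds for the first term of \eqref{memory} with $M$ in place of $M^\eps$. Letting $j\to\infty$ and then $L\to\infty$ completes the proof.\qed

\end{document}
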